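# Absence of Dynamical Phase Transitions in Short-Range Spin Chains at Non-zero Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermal initial state removes the *dynamical phase transition* of the transverse field Ising chain [Abeling and Kehrein, Phys. Rev. B **93**, 104302 (2016)]. We prove that this depends neither on integrability nor on translation invariance. For every spin chain with finite-range or exponentially decaying few-body interactions, every quench or ramp, and every $T>0$, the rate function of the work distribution is analytic in work density and time throughout the interior of its domain. The return rate defined by the Uhlmann fidelity has no kinks either. Two solvable examples mark the limits of the result: the zero-work rate function does have a kink at $T>0$ in the square-lattice Ising model, and in a chain with exponentially small string interactions.

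## I. Introduction

Cold atoms and trapped ions make it possible to follow an isolated many-body system after a sudden change of its Hamiltonian, a *quantum quench*. One phenomenon found in this setting is the *dynamical phase transition* (DPT) of Heyl *et al.* [1]: the rate function of the probability to return to the initial ground state has kinks at critical times. Such kinks also occur in non-integrable chains [2]. Since no experiment starts exactly in the ground state, it matters whether they survive at $T>0$.

Abeling and Kehrein [3] approached this question through the statistics of work. At $T=0$ the return probability is the probability that a double quench $H\to H'\to H$ performs no work, and the work distribution remains meaningful for a thermal state. They computed its generating function for the transverse field Ising chain and found it analytic at all $T>0$. Temperature also removes the kinks of the Uhlmann fidelity in free-fermion models [4,5]. These calculations rest on a factorization into momentum modes. Singularities at $T>0$ have been reported for the fully connected Ising model [6], and for the amplitude $\mathrm{Tr}(\rho e^{-iH't})$ [7], a different quantity that we do not consider.

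For interacting chains the closest rigorous results are static. Araki's transfer operator gives an analytic free energy for translation-invariant finite-range interactions [8]. Ogata [9] extended it to large deviations, and her argument gives the analyticity of the generating function of a *single* quench in the same class. Araki's locality estimates were generalized in Ref. [10] and by Scandi and Alhambra [11], who covered exponentially decaying few-body interactions and proved analyticity of the free energy for much slower decay. These works treat neither the dependence on a real-time protocol nor the fidelity. Moreover, an analytic generating function does not by itself give an analytic rate function, since the Legendre transform is singular wherever the curvature vanishes.

The aim of this paper is to settle the question for general short-range chains. Section II introduces the generating function. In Sec. III we show that its zeros stay a size-independent distance from the real parameters, for arbitrary inhomogeneous couplings. In Sec. IV we exclude vanishing curvature and obtain the analyticity of the rate function. Section V treats the fidelity, and Sec. VI gives two models outside our class in which a DPT occurs at $T>0$.

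## II. The characteristic function of work

A system of $N$ sites starts in the state $\rho=e^{-\beta H_0}/Z$. Its energy $H_0$ is measured, it evolves with

$$U_t=\mathcal T\exp\Big(-it\int_0^1H(s)\,ds\Big),\tag{1}$$

and $H_1$ is measured. The work $W=Nw$ is the second outcome minus the first. A piecewise continuous $H(s)$ describes a ramp of duration $t$. The single quench is the case $t=0$, and the double quench is $H_0=H_1=H$, $H(s)=H'$.

At imaginary argument $u=iR$ the characteristic function is [12]

$$G_N(R,t)=\langle e^{-RW}\rangle=Z^{-1}\,\mathrm{Tr}\big(U_t^\dagger e^{-RH_1}U_t\,e^{-(\beta-R)H_0}\big).\tag{2}$$

We define

$$k(R,t)=-\lim_{N\to\infty}\frac1N\ln G_N,\qquad r(w,t)=\sup_{R\in\mathbb R}\,[k(R,t)-wR].\tag{3}$$

By the Gärtner–Ellis theorem [13], if $k$ exists and is differentiable for all real $R$, then $w$ obeys a large deviation principle with rate function $r$.

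Let $\tau$ be the normalized trace and $\tau_X$ the normalized partial trace over a set of sites $X$. For $z=(R,t,\beta)\in\mathbb C^3$ put

$$M(z)=e^{-RH_1/2}\,U_t\,e^{-(\beta-R)H_0/2},\qquad \tilde M(z)=M(\bar z)^\dagger,\qquad Y(z)=\tau(M\tilde M).\tag{4}$$

These are entire functions, and $G_N=Y(R,t,\beta)/Y(0,0,\beta)$. For real $z$ we have $\tilde M=M^\dagger$ and $Y>0$.

## III. The short-range spin chain

Each site has a fixed finite dimension. Each of $H_0,H_1,H(s)$ is a sum of Hermitian terms acting on finite sets $X\subset\mathbb Z$, with norms at most $J(X)$. On an interval $\Lambda$ we keep the terms with $X\subset\Lambda$ and write $M_\Lambda$, $Y_\Lambda$. The *hull* of $X$ is $[\min X,\max X]$.

We call the chain *short-ranged* if there is a $\mu>0$ such that

$$\sup_x\sum_{X:\ x\in\mathrm{hull}\,X}J(X)\,e^{\lambda|X|+\mu\,\mathrm{diam}X}\le C_\lambda<\infty\qquad\text{for every }\lambda\ge0.\tag{5}$$

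This includes all bounded finite-range interactions and all exponentially decaying interactions with a bounded number of spins per term. Below, $z$ stays in a bounded set. Positive constants $c,C$ may depend on this set and on the model, but not on the length or position of any interval.

### A. Locality

By a *propagator* we mean the time-ordered exponential over $0\le s\le1$ of a generator $\sum_XK_X(s)$, not necessarily Hermitian, with $\|K_X(s)\|\le\kappa J(X)$. The operator $M$, its three factors, and their adjoints and inverses are propagators with a common $\kappa$. Their norms are at most $e^{b|\Lambda|}$, where $b=2\kappa C_0$.

Let $A$ be supported in $X_0\ne\emptyset$. Let $M_1,M_2$ be propagators whose terms coincide whenever $X\cap X_0=\emptyset$. We show that for every $\lambda$ there are a constant $\lambda'$ and operators $A_S$ supported in $S$ with

$$M_1AM_2^{-1}=\sum_{S\supset X_0}A_S,\qquad \sum_Se^{\lambda|S|+\mu(\mathrm{diam}S-\mathrm{diam}X_0)}\|A_S\|\le e^{\lambda'|X_0|}\|A\|.\tag{6}$$

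This is a version of the estimates of Refs. [8,10,11]. The idea of paying for the sites in a gap with the length of the term that created it is taken from Ref. [11].

We start from the Dyson series

$$M_1AM_2^{-1}=\sum_n\sum_{X_1,\dots,X_n}\int_{0<s_1<\dots<s_n<1}\delta_{X_n}(s_n)\cdots\delta_{X_1}(s_1)A\;d^ns,$$

where $\delta_XB=K^{(1)}_XB-BK^{(2)}_X$ and $\|\delta_X\|\le2\kappa J(X)$. Choose an integer $m$ with $\mu(m-1)\ge\lambda+b$. We track the support with a height function $h:\Lambda\to\{0,\dots,m\}$, initially $m$ on $X_0$ and $0$ elsewhere, and put $S=\{h=m\}$. There are three kinds of steps.

* If $X\cap S=\emptyset$, the term vanishes.
* If $X\subset S$, we leave $h$ unchanged.
* Otherwise $X$ is a *growth step*. We set $h=m$ on $X$ and raise $h$ by one, up to the maximum $m$, on the rest of its hull. We call the result $h^X$.

The operator is always supported in $S$. Every site added to the hull of $S$ has $h\ge1$, so

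$$\sum_yh(y)\ge(m-1)|S|+\mathrm{diam}S-\mathrm{diam}X_0 .$$

For fixed growth steps and times, the sum over steps of the second kind gives a factor at most $e^{b|S|}$, with $S$ the final set. It therefore suffices to bound the time-ordered sum of $e^{\mu\sum h}$ over growth steps, with weights $2\kappa J(X)$.

Call the components of $\Lambda\setminus S$ *gaps*. The endpoints of a hull belong to $X$, so $h$ stays constant on each gap. We call this value its *level*. Put $c_m=0$ and, for $j=m-1,\dots,0$,

$$\lambda_j=\mu m+c_{j+1}(0),\qquad c_j(s)=c_{j+1}(0)+4\kappa C_{\lambda_j}(1-s).$$

The $c_j$ decrease with $j$. Define

$$\Phi_s(h)=\mu\sum_yh(y)+\sum_{\rm gaps}c_{\rm level}(s).$$

Assign each growth step $X$ to a gap of lowest level $j$ among those it meets. A gap containing $p$ sites of $X$ splits into at most $p+1$ gaps. Since $X$ also has a site outside that gap, at most one of them lies outside the hull and keeps its level. The others move up by one. Hence

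$$\Phi_s(h^X)-\Phi_s(h)\le\lambda_j|X|+\mu\,\mathrm{diam}X .$$

The hull of $X$ contains one of the two end sites of its assigned gap. Equation (5) then gives

$$\sum_{X\ \rm growth}2\kappa J(X)\,e^{\Phi_s(h^X)}\le-\partial_se^{\Phi_s(h)} .$$

Integrating from $s$ to $1$ and iterating bounds the required sum by $e^{\Phi_0}$ at the initial height function. Initially there are at most $2|X_0|$ gaps, which proves (6) with $\lambda'=\mu m+2c_0(0)$.

We say that $A$ is *localized at $x$* if, for some $\nu\in(0,\mu]$ and every $\lambda$, it has a decomposition $A=\sum_{S\ni x}A_S$ with $\sum_Se^{\lambda|S|+\nu\,\mathrm{diam}S}\|A_S\|$ bounded uniformly in $x$ and $\Lambda$. Such an operator is within $Ce^{-\nu\ell}$ of one supported within distance $\ell$ of $x$. Products and adjoints preserve the property, and by (6) so does conjugation with a propagator.

Now cut $\Lambda$ into adjacent intervals $\Lambda',\Lambda''$ and define $E,F$ by

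$$M_\Lambda=E\,M_{\Lambda'}M_{\Lambda''}=M_{\Lambda'}M_{\Lambda''}\,F.\tag{7}$$

Let $x$ be the last site of $\Lambda'$. Adding $x$ to the nominal support of each term that crosses the cut preserves (5), with larger constants. Equation (6) with $A=1$ and $X_0=\{x\}$ then shows that $E^{\pm1}$ and $F^{\pm1}$ are localized at $x$. Let $\Gamma\ge1$ bound the squares of their norms. For real $z$ it follows that

$$\Gamma^{-1}(M^\dagger M)_{\Lambda'}(M^\dagger M)_{\Lambda''}\le(M^\dagger M)_\Lambda\le\Gamma\,(M^\dagger M)_{\Lambda'}(M^\dagger M)_{\Lambda''}.\tag{8}$$

This is the analogue of the factorization property of Gibbs states [14].

### B. Decay of correlations

For real $z$ consider the state $\psi(O)=\tau(M_\Lambda OM_\Lambda^\dagger)/Y_\Lambda$. Let $A$ and $A'$ be supported to the left and to the right of a stretch of $d$ sites. We show that, uniformly in $\Lambda$,

$$|\psi(AA')-\psi(A)\psi(A')|\le\eta(d)\|A\|\|A'\|,\qquad \lim_{d\to\infty}\eta(d)=0.\tag{9}$$

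The argument combines a block decomposition, as used for Gibbs states in Ref. [15], with Doeblin's contraction argument for Markov chains.

By linearity we may take $0\le A,A'\le1$. Place $p$ cuts in the stretch, surrounded by disjoint windows of $\lfloor d/2p\rfloor$ sites on either side. Call the resulting intervals $I_0,\dots,I_p$. Repeated use of (7) gives $M_\Lambda=E_1\cdots E_p\,M_{I_0}\cdots M_{I_p}$. Truncating each $E_i$ to an operator $\hat E_i$ in its window defines $\hat M$ and a state $\hat\psi$.

For fixed $p$ and $d\to\infty$ we have $\|M_\Lambda\hat M^{-1}-1\|\to0$. Thus $M_\Lambda^\dagger M_\Lambda$ lies between $(1\pm o(1))\hat M^\dagger\hat M$, and $\|\psi-\hat\psi\|\to0$. For large $d$ the operators $P_i=\hat E_i^\dagger\hat E_i$ satisfy $(2\Gamma)^{-1}\le P_i\le2\Gamma$.

With $\sigma_i=M_{I_i}M_{I_i}^\dagger$, we trace out the intervals from the left:

$$g_1(A)=\tau_{I_0}(P_1M_{I_0}AM_{I_0}^\dagger),\qquad g_{i+1}(A)=\tau_{I_i}\big(P_{i+1}\,g_i(A)\,\sigma_i\big).$$

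Then $\tau(\hat MAA'\hat M^\dagger)=\tau\big(g_p(A)M_{I_p}A'M_{I_p}^\dagger\big)$. Since $g_i$ and $P_{i+1}$ have disjoint supports, one step maps any $g\ge0$ to an operator between $(2\Gamma)^{-1}\tau(g\sigma_i)$ and $2\Gamma\,\tau(g\sigma_i)$.

Suppose $\alpha g_i(1)\le g_i(A)\le\alpha'g_i(1)$, which holds for $i=1$ with $\alpha=0$, $\alpha'=1$. Apply the lower bound to $g_i(A)-\alpha g_i(1)$ and to $\alpha'g_i(1)-g_i(A)$, and the upper bound to $g_i(1)$. The same inequality follows for $i+1$, with $\alpha'-\alpha$ reduced by the factor $1-(2\Gamma)^{-2}$.

At the end, both $\hat\psi(AA')/\hat\psi(A')$ and $\hat\psi(A)$ lie in an interval of length $[1-(2\Gamma)^{-2}]^{p-1}$. Letting first $d$ and then $p$ tend to infinity proves (9).

### C. The Fisher zeros at $T>0$

Without translation invariance there is no single transfer operator whose spectrum could be perturbed, as in Refs. [8,9]. We show instead that the transfer operator of every long block is nearly of rank one.

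Fix a real $z_0$. Divide $[1,N]$ into blocks $B_1,\dots,B_n$ of lengths between $L$ and $2L$, and let $\Lambda_j=B_j\cup\dots\cup B_n$. Write $M_{\Lambda_j}=M_{B_j}M_{\Lambda_{j+1}}F_j$, with $F_n=1$ and $\tilde F_j(z)=F_j(\bar z)^\dagger$. The map

$$T_j(z)\,O=\tau_{B_j}\big(M_{B_j}F_j\,O\,\tilde F_j\tilde M_{B_j}\big)\big/Y_{B_j}(z_0)$$

takes operators on $\Lambda_j$ to operators on $\Lambda_{j+1}$, and

$$Y_{[1,N]}(z)=\Big[\prod_jY_{B_j}(z_0)\Big]\,T_n(z)\cdots T_1(z)\,1.\tag{10}$$

At $z_0$ we have $T_jO=\psi_j(F_jOF_j^\dagger)$, where $\psi_j$ is the partial expectation in the state of Sec. III B for the block $B_j$. In particular, $f_j=T_j(z_0)1\ge\Gamma^{-1}$.

For an operator on $\Lambda_j$ let $d_0(O)=\|O\|$. For $\ell\ge1$ let $d_\ell(O)$ be its distance from the operators supported on the first $\ell$ sites. With $\theta=e^{-\nu/2}$ define the norm

$$\|O\|_\theta=\sup_{\ell\ge0}\theta^{-\ell}d_\ell(O).$$

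Truncating $F_j$ and $O$ at $\ell$ sites beyond the block gives

$$d_\ell\big(T_j(z_0)O\big)\le C(\theta^{2\ell}+\theta^{L+\ell})\|O\|_\theta.\tag{11}$$

Hence $\|f_j\|_\theta\le C_*$ for some $C_*\ge1$ independent of $L$.

Let $\omega_j=\tau\circ\psi_j$, a state on $\Lambda_j$, and put $\Delta_j(z)O=T_j(z)O-\omega_j(O)f_j$. To estimate $\Delta_j(z_0)$, truncate $O$ to the first $\lfloor L/3\rfloor$ sites and $F_j$ to distance $L/3$ from the cut. The error is at most $C\theta^{L/3}\|O\|_\theta$. The truncated operators commute, and (9) applies to $\hat O$ and to each matrix element of $\hat F_j\hat F_j^\dagger$ between unit vectors on $\Lambda_{j+1}$. Therefore $\|\Delta_j(z_0)O\|\le\eta_L\|O\|_\theta$ with $\eta_L\to0$ as $L\to\infty$. Together with (11), for $\|O\|_\theta=1$,

$$\theta^{-\ell}d_\ell\big(\Delta_j(z_0)O\big)\le\min\{\theta^{-\ell}\eta_L,\ C\theta^\ell+C\theta^L\}\le\sqrt{C\eta_L}+C\theta^L .$$

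Put $c=\Gamma^{-1}$ and $\varepsilon=c^2/(4C_*+2c)$. Fix $L$ so large that $\|\Delta_j(z_0)\|_\theta\le\varepsilon/2$. For complex $|z-z_0|\le1$, the bound (11) holds for $T_j(z)$ with an $L$-dependent constant. Cauchy's estimate thus provides a $\delta>0$, independent of $j$ and $N$, such that $\|\Delta_j(z)\|_\theta\le\varepsilon$ for $|z-z_0|\le\delta$.

Now let $O=f_{j-1}+y$ with $\|y\|_\theta\le c/2$, where $f_0=1$. Then $|\omega_j(O)|\ge c/2$, and

$$T_j(z)O=\omega_j(O)\,(f_j+y'),\qquad\|y'\|_\theta\le\varepsilon\,\frac{C_*+c/2}{c/2}=\frac c2 .$$

By induction, (10) is a non-zero multiple of a number $1+y$ with $|y|\le1/2$. Chains with $N<L$ are covered by decreasing $\delta$, since for them $Y(z_0)\ge e^{-2bL}$ and the derivatives of $Y$ are bounded. We have shown:

**Result 1.** *For every short-range chain and every compact set of real $(R,t,\beta)$ there is a $\delta>0$ such that, for all $N$, the function $G_N$ is holomorphic and free of zeros within distance $\delta$ of that set.*

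## IV. The work distribution function

For the thermodynamic limit to exist, we now take the chain to be *homogeneous*. This means that its terms are either translation invariant, or random, stationary and ergodic with a deterministic bound (5). In the random case the statements hold almost surely.

### A. The generating function

By (8), for real $z$,

$$|\ln Y_\Lambda-\ln Y_{\Lambda'}-\ln Y_{\Lambda''}|\le\ln\Gamma .$$

Fekete's lemma gives convergence of $N^{-1}\ln Y$. For random couplings, Kingman's theorem does so on a countable dense set of real $z$.

By Sec. III C the functions $Y^{1/N}$ are holomorphic and uniformly bounded in a complex ball around each real point. Vitali's theorem makes their convergence locally uniform there, and by Hurwitz's theorem the limit has no zeros. Hence $k$ is real analytic in $(R,t,\beta)$, and all derivatives converge with $N$.

### B. Strict concavity

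Let $z$ be real. We regard operators as vectors with scalar product $\tau(A^\dagger B)$ and norm $\|\cdot\|_2$. The map $\mathcal WO=H_1O-OH_0$ is self-adjoint, and $\partial_RM=-\frac12\mathcal WM$. With $\Psi=M/\|M\|_2$ and $\bar W=\langle\Psi,\mathcal W\Psi\rangle$,

$$\partial_R\ln Y=-\bar W,\qquad\partial_R^2\ln Y=\|(\mathcal W-\bar W)\Psi\|_2^2.\tag{12}$$

Moreover $\mathcal WM=QM$, where

$$Q=e^{-RH_1/2}De^{RH_1/2},\qquad D=H_1-U_tH_0U_t^\dagger .$$

By Sec. III A, $D=\sum_yD_y$ with $D_y$ localized at $y$. At $\beta=R=0$ the variance in (12) is $v_N=\|D-\tau(D)\|_2^2$, so $v(t)=\lim v_N/N$ exists and is analytic. We show that this infinite-temperature variance decides whether the curvature vanishes at any $R$ and $\beta$.

*The case $v(t)>0$.* The $\tau_x$ are commuting orthogonal projections with product $\tau$, so $v_N\le\sum_x\|D-\tau_xD\|_2^2$ (the Efron–Stein inequality). Also, $\tau_xD$ is the average of $VDV^\dagger$ over unitaries $V$ on site $x$. Splitting $V$ into Hermitian and anti-Hermitian parts, we find Hermitian one-site operators $A_x$ with $\|A_x\|\le1$ and

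$$\sum_x\|[A_x,D]\|_2^2\ge v_N/4.\tag{13}$$

Only those pieces of $D_y$ whose support contains $x$ contribute to $[A_x,D]$. Their diameter is at least $|x-y|$, so the commutator is localized at $x$, with $\nu$ halved. The same holds for

$$\hat A_x=e^{-RH_1/2}A_xe^{RH_1/2},\qquad B_x=[\hat A_x,Q]=e^{-RH_1/2}[A_x,D]e^{RH_1/2}.$$

Since $[A_x,D]$ is anti-Hermitian, we find in an eigenbasis of $H_1$

$$\mathrm{Tr}\,B_x^\dagger B_x=\sum_{m,n}\big|[A_x,D]_{mn}\big|^2\cosh R(E_m-E_n).$$

Hence $\|B_x\|_2\ge\|[A_x,D]\|_2$. The terms in (13) are bounded, so for large $N$ at least $cN$ sites have $\|B_x\|_2^2\ge v/8$.

For such a site, choose an interval $X\ni x$ of $N$-independent length so large that $\tau_X(B_x^\dagger B_x)\ge v/16$. Averaging over unitaries $V$ on $X$ gives

$$\frac v{16}\le\int dV\,\|B_xV\Psi\|_2^2\le\sup_V\|M^{-1}VM\|^2\,\|B_x\Psi\|_2^2 .$$

The supremum is bounded by (6). Therefore

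$$\sum_x\|B_x\Psi\|_2^2\ge cN.\tag{14}$$

To convert this into a bound on the variance, define the maps

$$\mathcal B_xO=B_x^\dagger\big(\hat A_xO-O\,M^{-1}\hat A_xM\big),\qquad\mathcal B=\sum_x\mathcal B_x .$$

They satisfy $\mathcal B_x\Psi=0$ and $\mathcal B_x\mathcal W\Psi=B_x^\dagger B_x\Psi$. They are built from left and right multiplications by operators localized at $x$, so $\|[\mathcal B_x,\mathcal B_y^\dagger]\|\le Ce^{-c|x-y|}$. Thus

$$\|\mathcal B^\dagger\Psi\|_2^2=\langle\Psi,[\mathcal B,\mathcal B^\dagger]\Psi\rangle\le CN .$$

By (12), (14) and the Cauchy–Schwarz inequality,

$$cN\le\langle\mathcal B^\dagger\Psi,(\mathcal W-\bar W)\Psi\rangle\le\big(CN\,\partial_R^2\ln Y\big)^{1/2}.$$

It follows that $\partial_R^2k<0$.

*The case $v(t)=0$.* We use the orthogonal decomposition

$$D-\tau(D)=\sum_{S\ne\emptyset}D^S,\qquad D^S=\tau_{\Lambda\setminus S}\prod_{x\in S}(1-\tau_x)D .$$

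A piece of $D_y$ supported in $S'$ contributes only to the subsets of $S'$, each time with at most $2^{|S'|}$ times its norm. Hence $\sum_Se^{\lambda|S|+\nu\,\mathrm{diam}S}\|D^S\|=O(N)$ for every $\lambda$.

Apply (6) to each $D^S$. There are $O(N)$ sets of diameter at most $\ell$, and on them the two norms are equivalent with an $\ell$-dependent constant. Using $\sum_S\|D^S\|_2^2=v_N$ for these sets, we obtain

$$\|Q-\tau(D)\|\le C(\ell)\sqrt{Nv_N}+CNe^{-\nu\ell}.$$

As $\ell$ is arbitrary, $\bar W=\tau(D)+o(N)$ for every $R$. Thus $k$ is linear in $R$.

### C. The rate function

If $\partial_R^2k<0$, the equation $w=\partial_Rk$ has a solution $R(w,t,\beta)$ that is analytic by the implicit function theorem. Then $r=k-wR$ is analytic too. The range of $\partial_Rk$ is an open interval, and $r=\infty$ outside its closure. This gives the main result.

**Result 2.** *For every homogeneous short-range chain, every protocol (1) and every $T>0$, the work density obeys a large deviation principle, and $k$ is real analytic in $(R,t,\beta)$. At each time one of two cases holds, independently of $\beta$.*

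* *If $v(t)>0$, then $\partial_R^2k<0$ for all $R$. The rate function is jointly analytic in $(w,t,\beta)$ wherever $w$ lies in the interior of the interval on which $r$ is finite.*
* *If $v(t)=0$, the rate function is infinite except at a single work density.*

The second case occurs, for example, for a double quench of zero duration. Since $v$ is analytic, it holds either at isolated times only or at all times.

Consider a double quench with time-reversal symmetry, that is, with real matrices $H$ and $H'$. Transposing $M$ gives the Tasaki–Crooks symmetry $k(R,t)=k(\beta-R,t)$. Concavity then implies

$$r(0,t)=k(\beta/2,t).\tag{15}$$

The rate function of the thermal Loschmidt echo of Ref. [3] is therefore analytic on the *entire* time axis.

## V. The Uhlmann fidelity

The generalization of the echo studied in Refs. [4,5] is $\mathcal F_N(t)=\mathrm{Tr}\sqrt{\sqrt\rho\,\rho(t)\sqrt\rho}$, where $\rho\propto e^{-\beta H}$ evolves with $H'$. In our notation,

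$$\mathcal F_N=\frac{\tau(|M|)}{\tau(e^{-\beta H})},\qquad M=e^{-\beta H/2}e^{-iH't}e^{-\beta H/2},\qquad |M|=(M^\dagger M)^{1/2}.$$

The square root prevents the use of (10). It is operator monotone, however, so (8) holds for $|M|$ with $\Gamma^{1/2}$ in place of $\Gamma$. We show that this suffices to exclude kinks. For classical measures with such a factorization property, a related differentiability result is due to Heurteaux [16].

Take first a translation-invariant chain and let $t$ range over a compact interval. The functions $\varphi_N(t)=N^{-1}\ln\tau(|M|)$ are smooth, because $M$ is invertible. By (8) they converge to a limit $\varphi$ with $|\varphi_N-\varphi|\le C/N$.

Let $\omega$ be the state with density proportional to $|M(t)|$. We have $M(t+s)=M(t)e^{sV}$ with $V=-ie^{\beta H/2}H'e^{-\beta H/2}$. The inequalities $|\tau(A)|\le\tau(|A|)$ and $\tau(|AB|)\le\|A\|_2\|B\|_2$, applied to $|M|^{1/2}\cdot|M|^{1/2}e^{sV}$, give

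$$\ln|\omega(e^{sV})|\le N[\varphi_N(t+s)-\varphi_N(t)]\le\tfrac12\ln\omega(e^{sV}e^{sV^\dagger}).$$

The two bounds agree to first order in $s$. With $V_0=V-\omega(V)$, their second derivatives at $s=0$ are $\mathrm{Re}\,\omega(V_0^2)$ and $\mathrm{Re}\,\omega(V_0^2)+\omega(V_0V_0^\dagger)$. Writing $V=V_1+iV_2$ with Hermitian $V_1,V_2$, we conclude that

$$N|\varphi_N''|\le4\,(\mathrm{Var}_\omega V_1+\mathrm{Var}_\omega V_2).\tag{16}$$

Let $O$ be $V_1$ or $V_2$, which is a sum of localized operators. For an interval $X$ let $O_X$ be the sum of their Hermitian pieces supported in $X$. For adjacent intervals, $\|O_{X\cup X'}-O_X-O_{X'}\|\le C$.

Cutting at the three bonds that bound $X$ and $X'$ places $\omega$ between $\Gamma^{\mp3}$ times a product state. Its marginals therefore satisfy

$$\omega|_{X\cup X'}\ge c\;\omega|_X\otimes\omega|_{X'},\qquad c=\Gamma^{-9}.$$

Hence $\mathrm{Var}_\omega(O_X-O_{X'})\ge c\,(\mathrm{Var}_\omega O_X+\mathrm{Var}_\omega O_{X'})$. The parallelogram identity turns this into

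$$\mathrm{Var}_\omega(O_X+O_{X'})\le(2-c)(\mathrm{Var}_\omega O_X+\mathrm{Var}_\omega O_{X'}).$$

If $s_n$ is the largest standard deviation of $O_X$ over intervals of length $2^n$, then $s_{n+1}\le\sqrt{4-2c}\,s_n+C$. For $N=2^n$, Eq. (16) gives

$$|\varphi_N''|\le CN^{1-\gamma},\qquad\gamma=2-\log_2(4-2c)\in(0,1].$$

The differences $g_n=\varphi_{2^{n+1}}-\varphi_{2^n}$ thus obey $|g_n|\le C2^{-n}$ and $|g_n''|\le C2^{n(1-\gamma)}$. Taylor's formula with step $2^{-n(1-\gamma/2)}$ yields $|g_n'|\le C2^{-n\gamma/2}$. So $\sum_ng_n'$ converges uniformly, and $\varphi$ has a continuous derivative.

For random couplings the same argument applies to the disorder average of $\varphi_N$. By Kingman's theorem and the bound $|\varphi_N'|\le\|V\|/N\le C$, its limit is the almost sure limit for all $t$.

**Result 3.** *For every homogeneous short-range chain and every $T>0$, the return rate $-\lim N^{-1}\ln\mathcal F_N(t)$ exists and is continuously differentiable at all times.*

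## VI. The dynamical phase transition at $T>0$

We now give two double quenches for which $r(0,t)$ has a kink. Since Result 2 does not apply, we check directly that (15) is the decay rate of the probability of vanishing work density. Always $\mathrm{Prob}(|w|\le\delta)\le e^{N\beta\delta/2}G_N(\beta/2,t)$, so it suffices to verify

$$\mathrm{Prob}(|W|\le2)\ge G_N(\beta/2,t)/(CN).\tag{17}$$

### A. Square lattice

On a square of $N$ sites take $H=-\sum_{\langle ij\rangle}\sigma_i^z\sigma_j^z$ and $H'=\sum_i\sigma_i^x$. Each spin flips with probability $\sin^2t$. With $\vartheta=\cos2t$, the transition probability between configurations $s,s'$ is $\prod_i(1+\vartheta s_is_i')/2$. Therefore

$$G_N(\beta/2,t)=\frac{Z(\beta/2)^2}{2^NZ(\beta)}\,\Xi_N,\qquad\Xi_N=\Big\langle\prod_i(1+\vartheta s_is_i')\Big\rangle=\sum_A\vartheta^{|A|}\langle s_A\rangle^2.\tag{18}$$

Here $s_A=\prod_{i\in A}s_i$, and the averages refer to independent Ising models at inverse temperature $\beta/2$. Reversing all $s_i'$ shows that the joint distribution of the two energies is even in $\vartheta$, so we take $\vartheta\ge0$.

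The transition matrix is then positive semidefinite. So is the matrix $g(E,E')$ of contributions to $G_N(\beta/2,t)$ from initial energy $E$ and final energy $E'$. It has at most $2N+1$ rows, and its trace is $\mathrm{Prob}(W=0)$. The sum of its entries is at most $2N+1$ times the trace, which proves (17).

Let $\chi(\vartheta)=\lim N^{-1}\ln\Xi_N$. For $\vartheta<1$ this is, up to explicit terms, the pressure of a two-layer Ising model. It exists and is independent of the boundary conditions. We use Griffiths' inequalities [17]: the $\langle s_A\rangle$ are non-negative and increase when spins are frozen to $+1$.

With $+$ boundary conditions, $\langle s_i\rangle\ge m_*$, the spontaneous magnetization at $\beta/2$. Jensen's inequality gives

$$\chi(\vartheta)\ge m_*^2\,\mathrm{artanh}\,\vartheta+\tfrac12\ln(1-\vartheta^2).$$

For an upper bound, freeze the spins on a grid of mesh $\ell$. This increases (18) and factorizes it over cells, so

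$$\chi(\vartheta)\le\vartheta\,\ell^{-2}\sum_{i\in\rm cell}\langle s_i\rangle_+^2+C(\ell)\,\vartheta^2 .$$

The cell average tends to $m_*^2$ as $\ell\to\infty$. Hence $\chi=m_*^2|\vartheta|+o(\vartheta)$. The Onsager–Yang formula [18] gives $m_*=(1-\sinh^{-4}\beta)^{1/8}$ for $\sinh\beta>1$, that is, below half the critical temperature $T_c$, and $m_*=0$ otherwise.

**Result 4.** *For $0<T<T_c/2$,*

$$r(0,t)=r(0,\tfrac\pi4)-2\,(1-\sinh^{-4}\beta)^{1/4}\,\big|t-\tfrac\pi4\big|+o\big(t-\tfrac\pi4\big).$$

*For $T\ge T_c/2$ there is no kink at $t=\pi/4$.*

As $T\to0$ this becomes the kink caused by the competition of two symmetry-broken ground states [19].

### B. Chain with string interactions

Let each site carry two spins, $\sigma$ and $\eta$. We call a site *active* if $P_i=(1+\eta_i^z)/2$ equals $1$, and a *separator* if $\bar P_i=1-P_i$ equals $1$. For any $a>0$ put $J_\ell=\ell^{-2}e^{-a\ell}$, $J_0=0$, and

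$$H=\sum_iP_i\sigma_i^z,\qquad H'=\sum_iP_i\sigma_i^x+\sum_{i,\ \ell\ge1}J_\ell\,\bar P_i\sigma_i^x\Big(\prod_{j=1}^{\ell}P_{i+j}\sigma_{i+j}^x\Big)\bar P_{i+\ell+1}.\tag{19}$$

The bound in (5) holds whenever $\lambda+\mu<a$, but not for every $\lambda$.

All terms of $H'$ commute and conserve the $\eta_i^z$. Each active spin flips with probability $\sin^2t$. In addition, a run of $\ell$ active sites between two separators flips as a whole with probability $\sin^2(J_\ell t)$. The left separator records this event, so there is no interference.

Under the weight $e^{-\beta W/2}$ the two directions of a flip are equally likely. Given the separators and the set of flipped spins, $W/2$ is then a sum of at most $N$ independent signs, and (17) follows.

At $R=\beta/2$ an active site has weight $f$ in an unflipped run and $g$ in a flipped one, where

$$f=2(\cosh\beta\cos^2t+\sin^2t),\qquad g=2(\cosh\beta\sin^2t+\cos^2t).$$

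A separator together with the following run has the generating function

$$\Sigma(\zeta,t)=2\sum_{\ell\ge0}\zeta^{\ell+1}\big[\cos^2(J_\ell t)f^\ell+\sin^2(J_\ell t)g^\ell\big].$$

Including the two end runs, and with $Z=(2+2\cosh\beta)^N$,

$$\sum_N\zeta^NZ\,G_N(\beta/2,t)=\frac1{1-\zeta f}+\frac{2\zeta}{(1-\zeta f)^2(1-\Sigma)} .$$

The radius of convergence is $\zeta_*=\sup\{\zeta\ge0:\Sigma<1\}\le1/f$. The coefficients of $(1-\Sigma)^{-1}$ are positive and supermultiplicative, so the limit (3) exists and

$$r(0,t)=\ln[(2+2\cosh\beta)\,\zeta_*(t)].$$

This is the structure of the classical cluster models of Fisher and Felderhof [20].

Take $\pi/4\le t\le\pi/2$ and put $\zeta_0=e^{2a}/g$ and $\xi=\zeta_0f$. Both decrease with $t$. Where $\xi<1$, the series $\Sigma$ has radius $\zeta_0$, and

$$\Sigma_0(t)\equiv\Sigma(\zeta_0,t)=2\zeta_0\Big[\frac1{1-\xi}+\epsilon(t)\Big],\qquad\epsilon=\sum_{\ell\ge1}\sin^2(J_\ell t)(e^{2a\ell}-\xi^\ell).$$

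As $\beta\to\infty$, $\zeta_0\to0$ uniformly, and $\xi\to e^{2a}\cot^2t$ together with its derivative. Both $\epsilon$ and $\epsilon'$ stay bounded where $\xi<1$.

For large $\beta$, therefore, $\Sigma_0$ falls from $+\infty$ at $\xi=1$ to a value below $1$ at $t=\pi/2$. At a time $t_c$ with $\Sigma_0=1$ we have $1-\xi=O(\zeta_0)$. The negative term $\xi'/(1-\xi)^2$ then dominates $\epsilon'$, so $\Sigma_0'(t_c)<0$.

Just after $t_c$ we have $\zeta_*=\zeta_0$. Just before $t_c$, $\zeta_*$ solves $\Sigma=1$. Since $\sum_\ell\ell^{-3}<\infty$, the derivative $\partial_\zeta\Sigma\ge2$ is finite and continuous up to $\zeta_0$. Thus $\zeta_0-\zeta_*\sim c\,(t_c-t)$ with $c>0$, and the two slopes of $\zeta_*$ differ.

**Result 5.** *For every $a>0$ and all sufficiently small $T>0$, the rate function $r(0,t)$ of the chain (19) has a kink. Its position tends to $\arctan e^a$ as $T\to0$.*

Consequently Result 2 becomes false if (5) is required only for a single pair $(\lambda,\mu)$, however large.

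## VII. Conclusions

We have extended the absence of DPTs at $T>0$ from the transverse field Ising chain to all homogeneous chains obeying (5), including non-integrable and disordered ones, and to arbitrary ramps. The rate function of the work distribution is analytic in the interior of its domain, and the fidelity return rate has no kinks.

A thermal initial state alone does not produce this smoothing. A kink survives in two dimensions with nearest-neighbor couplings. It also survives in one dimension with exponentially small strings, even though the initial state is then a product state. A sensitivity of thermal chains to interaction tails was recently found for a static quantity as well [21].

Two questions remain open here. We have not shown that the fidelity return rate is analytic, and we have not treated few-body interactions that decay more slowly than exponentially.

## References

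[1] M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. **110**, 135704 (2013).

[2] C. Karrasch and D. Schuricht, Phys. Rev. B **87**, 195104 (2013).

[3] N. O. Abeling and S. Kehrein, Phys. Rev. B **93**, 104302 (2016); arXiv:1510.08728.

[4] N. Sedlmayr, M. Fleischhauer, and J. Sirker, Phys. Rev. B **97**, 045147 (2018).

[5] B. Mera, C. Vlachou, N. Paunković, V. R. Vieira, and O. Viyuela, Phys. Rev. B **97**, 094110 (2018).

[6] J. Lang, B. Frank, and J. C. Halimeh, Phys. Rev. B **97**, 174401 (2018).

[7] U. Bhattacharya, S. Bandyopadhyay, and A. Dutta, Phys. Rev. B **96**, 180303(R) (2017); M. Heyl and J. C. Budich, *ibid.* **96**, 180304(R) (2017).

[8] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[9] Y. Ogata, Commun. Math. Phys. **296**, 35 (2010).

[10] D. Pérez-García and A. Pérez-Hernández, Commun. Math. Phys. **399**, 929 (2023).

[11] M. Scandi and Á. M. Alhambra, arXiv:2612.13803.

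[12] P. Talkner, E. Lutz, and P. Hänggi, Phys. Rev. E **75**, 050102 (2007).

[13] H. Touchette, Phys. Rep. **478**, 1 (2009).

[14] F. Hiai, M. Mosonyi, and T. Ogawa, arXiv:0706.2141 and arXiv:0707.2020.

[15] Y. Kimura and T. Kuwahara, Commun. Math. Phys. **406**, 65 (2025).

[16] Y. Heurteaux, Ann. Inst. H. Poincaré Probab. Statist. **34**, 309 (1998).

[17] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 3.

[18] C. N. Yang, Phys. Rev. **85**, 808 (1952); G. Benettin, G. Gallavotti, G. Jona-Lasinio, and A. L. Stella, Commun. Math. Phys. **30**, 45 (1973).

[19] M. Heyl, Phys. Rev. Lett. **113**, 205701 (2014).

[20] M. E. Fisher and B. U. Felderhof, Ann. Phys. (N.Y.) **58**, 176 (1970).

[21] Á. Capel, Á. M. Alhambra, and D. Pérez-García, arXiv:2612.37553.
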